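# WORST-CASE CRITICAL POINTS FOR POST-SELECTION INFERENCE

Claude

*Autonomous unpublished manuscript*

Inference that remains valid after arbitrary variable selection rests on a critical point for the largest standardized regression coefficient in all candidate models. With $p$ predictors and a design of full rank, this point is asymptotically at most $(\sqrt3/2)\,p^{1/2}$, the value it would take if the contrasts pointed in independent random directions. Berk, Brown, Buja, Zhang and Zhao (2013) proved this bound, found designs that reach $0.6363\,p^{1/2}$, and left open whether the bound can be attained. We show that it cannot. More generally, for designs of any diverging rank and models of size at most $s$, calibration based on independence is asymptotically exact in the worst case if and only if $s/p\to0$. We also raise the lower bound from $0.6363$ to $(2/\pi)^{1/2}=0.7978\ldots$, using a design from one-way analysis of variance. Both halves of the characterization have parallels with the way a light-tailed statistic reaches a high level, namely by alignment of many moderate disturbances.

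**1. Introduction.** A confidence interval for a regression coefficient can lose its coverage if the model was chosen from the same data. Berk et al. (2013) proposed to restore coverage by making the intervals simultaneous over all coefficients in all candidate models. The resulting critical point, known as the PoSI constant, depends on the design. With $p$ predictors it is a quantile of the maximum of $p\,2^{p-1}$ strongly dependent statistics, and direct computation soon becomes impossible. Bounds that hold for every design are therefore needed.

The standard bound uses only the number of statistics and the dimension. For designs of rank $p$ it is asymptotic to $0.866\ldots\,p^{1/2}$, and it is sharp for contrasts drawn independently from the sphere. Regression contrasts are far from independent, since exponentially many of them are determined by $p$ vectors. Berk et al. (2013), Section 6, constructed designs that reach $0.6363\,p^{1/2}$ and left open whether any design attains the upper bound. To our knowledge neither constant has been improved since.

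This is a question about the robustness of calibration to dependence. Clarke and Hall (2009) studied such questions for moving averages. They explained that a light-tailed statistic exceeds a high level when its disturbances happen to line up with its weights. The alignment does not survive a change of index, and so the exceedances behave as if the tests were independent. Their theorems do not cover regression contrasts, but our arguments resemble their mechanism in two ways.

First, suppose that models contain at most $s$ predictors, where $s$ is small relative to $p$. The design can be arranged so that each statistic is a weighted sum of terms, each chosen from a long list. Aligning the terms one after another takes the maximum as high as it would be under independence. This gives the exact first-order worst case whenever $s/p\to0$.

Second, alignment appears in a necessary condition. If the independence level is reached, the noise must resemble a vector aligned with the winning contrast, plus fresh Gaussian noise. The winning contrast is orthogonal to every other predictor in its model. If that model contains a fixed fraction of the predictors, the aligned vector satisfies too many exact linear constraints for the sum to be Gaussian. The main difficulty is to make this argument work for all designs, however ill conditioned. Doing so answers the question of Berk et al. in the negative.

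Background on inference after selection is given by Leeb and Pötscher (2005) and by Kuchibhotla, Kolassa and Kuffner (2022). Among work close to ours, Wyner (1967) introduced the spherical-cap arguments behind the upper bound; Zhang (2017) gave cap asymptotics for general numbers of directions; Bachoc, Leeb and Pötscher (2019) and Bachoc, Preinerstorfer and Steinberger (2020) used such bounds for prediction and for more general models; and Bachoc, Blanchard and Neuvial (2018) bounded the PoSI constant for sparse models under restricted isometry conditions.

We also borrow from source coding. Our derivation of the known upper bound is the converse argument of Shannon (1959). The sparse construction embeds in a regression design a version of the greedy codes of Venkataramanan, Sarkar and Tatikonda (2014). The principle that nearly optimal codes imitate the optimal test channel appears in Weissman and Ordentlich (2005).

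**2. Post-selection critical points and the independence benchmark.** Consider a Gaussian linear model with unit error variance and a nonzero design of rank at most $d$. After a rotation we may take the design to be a $d\times p$ matrix $X$, with columns $x_1,\ldots,x_p$, and the noise to be $Z\sim N(0,I_d)$. Models may contain at most $s$ predictors, where $1\le s\le d\le p$.

Write $P_U$ for orthogonal projection onto a subspace $U$. Let $v_i(U)$ be the unit vector in the direction of $(I-P_U)x_i$, with $v_i(U)=0$ if $x_i\in U$. Call a pair $(j,\mathcal M)$ *admissible* if $j\notin\mathcal M$, $|\mathcal M|<s$, and the columns indexed by $\mathcal M\cup\{j\}$ are linearly independent. In the model $\mathcal M\cup\{j\}$, the centered and standardized least-squares coefficient of $x_j$ is $\langle Z,\ell_{j,\mathcal M}\rangle$, where $\ell_{j,\mathcal M}=v_j(\operatorname{span}\{x_i:i\in\mathcal M\})$. Thus

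$$(2.1)\qquad \langle \ell_{j,\mathcal M},x_i\rangle=0\qquad\text{for each } i\in\mathcal M.$$

Let $T(X)$ be the maximum of $|\langle Z,\ell_{j,\mathcal M}\rangle|$ over admissible pairs, and put $\mu(X)=E\,T(X)$. For fixed $0<\alpha<1$, the PoSI constant $K(X)$ is the $(1-\alpha)$-quantile of $T(X)$. Since $T(X)$ is a 1-Lipschitz function of $Z$, Gaussian concentration gives

$$(2.2)\qquad \operatorname{var}T(X)\le1,\qquad |K(X)-\mu(X)|\le C_\alpha,$$

where $C_\alpha$ depends only on $\alpha$. Our subject is the worst case,

$$K^*=K^*(d,p,s)=\sup_X K(X).$$

Restricting the supremum to matrices of rank $d$ does not change it. Such matrices are dense, and under small perturbations each admissible pair stays admissible and its contrast moves continuously.

The number of admissible pairs is at most $\nu=\sum_{k=1}^s k\binom pk$. Define

$$(2.3)\qquad D=(2\nu)^{-2/d},\qquad B=\{d(1-D)\}^{1/2}.$$

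We call $B$ the *independence benchmark*. To first order it is the critical point for $\nu$ independent, uniformly distributed directions [Berk et al. (2013), Zhang (2017)]. If $\log\nu=o(d)$, then $B\sim(2\log\nu)^{1/2}$. In the classical case $s=d=p$ we have $D\to1/4$ and $B\sim(\sqrt3/2)\,p^{1/2}$. For every design,

$$(2.4)\qquad \mu(X)\le B,$$

and so $K^*\le B+C_\alpha$. We rederive this known bound in Section 5.1, because we need the identity behind it.

All limits are taken as $d\to\infty$, with $p$ and $s$ depending on $d$. Then $B\to\infty$. Replacing the error variance by an independent estimator with diverging degrees of freedom changes $K(X)$ by $o(B)$, uniformly in $X$, and so does not affect the results.

**3. When the benchmark can be attained, and when it cannot.**

3.1. *The benchmark is attained if models are sparse.* Our first result places no restriction on how fast $p$ grows with $d$.

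THEOREM 3.1. *If $s/p\to0$, then $K^*/B\to1$. In particular, if also $s\log(p/s)=o(d)$, then $K^*\sim\{2s\log(p/s)\}^{1/2}$.*

The extremal designs consist of groups of nearly identical columns. The group centers satisfy a single linear relation. In a model with one column from each group the centers cancel, and the contrast is the sum of the small perturbations. These perturbations can be chosen freely.

3.2. *The benchmark is never attained if models are dense.* The next theorem is our main result.

THEOREM 3.2. *For each $0<\sigma\le1$ there is a constant $c=c(\sigma)>0$ such that, for all sufficiently large $p$ and all $s,d$ with $\sigma p\le s\le d\le p$,*

$$K^*(d,p,s)\le(1-c)B.$$

Applying Theorem 3.2 along subsequences, and combining it with Theorem 3.1, we obtain

$$(3.1)\qquad K^*/B\to1\quad\text{if and only if}\quad s/p\to0.$$

To see why the theorem holds, suppose that the benchmark is attained, and let $Y$ be $B$ times the winning contrast. We shall find that $Z$ behaves like $Y+D^{1/2}G$, with $G$ an independent standard normal vector, and that the winning set $\mathcal M$ behaves like a purely random set.

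If the predictors point in many different directions, then the empirical distribution of the projections of $Z$ on them is normal. By deconvolution the same should hold for $Y$. But (2.1) gives the distribution for $Y$ an atom.

If instead the predictors cluster near a small subspace, and continue to do so whenever a small subspace is projected out, then the span of a few random predictors is almost contained in a fixed subspace of dimension $o(p)$. The part of $Z$ in that subspace carries little information about $\mathcal M$. Hence $Z$ should have variance 1 along the span of a few members of $\mathcal M$. But (2.1) makes that variance $D$.

3.3. *The case of one-way analysis of variance.* Let $d=p$, and let $e_1,\ldots,e_p$ be the standard basis. Consider the nonsingular design

$$(3.2)\qquad x_1=e_1,\qquad x_i=e_i-e_1\quad(2\le i\le p-1),\qquad x_p=e_1+\cdots+e_p.$$

It consists of the indicator of a baseline group, effect-coded group variables and an intercept. Write $\phi$ and $\Phi$ for the standard normal density and distribution function.

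THEOREM 3.3. *If $\min(s/p,1/2)\to\theta>0$, then the design (3.2) satisfies*

$$(3.3)\qquad \liminf_{p\to\infty}\frac{K(X)}{p^{1/2}}\ge\frac{\phi\{\Phi^{-1}(\theta)\}}{\{\theta(1-\theta)\}^{1/2}}.$$

The example of Berk et al. (2013) produces sums of a subset of the noise variables. The design (3.2) produces contrasts between a subset and its complement, and so uses both tails of the noise. In the classical case, Theorems 3.2 and 3.3 give

$$(3.4)\qquad \Big(\frac2\pi\Big)^{1/2}\le\liminf_{p\to\infty}\frac{K^*(p,p,p)}{p^{1/2}}\le\limsup_{p\to\infty}\frac{K^*(p,p,p)}{p^{1/2}}<\frac{\sqrt3}2.$$

We do not determine the exact constant in (3.4). The proof of Theorem 3.2 is by contradiction and gives no numerical value for $c$.

**4. Numerical properties.** Let $d=p$ and $\min(s/p,1/2)\to\theta$. Then $B/p^{1/2}\to\{1-e^{-2H(\theta)}\}^{1/2}$, where $H(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$. The table compares this limit with the lower bound (3.3).

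| $\theta$ | 0.01 | 0.05 | 0.10 | 0.25 | 0.50 |
|---|---|---|---|---|---|
| Lower bound (3.3) | 0.268 | 0.473 | 0.585 | 0.734 | 0.798 |
| Benchmark | 0.326 | 0.572 | 0.691 | 0.822 | 0.866 |

In the classical case, intervals based on the benchmark are asymptotically too long for every design. However, they exceed the shortest intervals based on a design-free critical point by a factor of at most $1.086$. The earlier lower bound allowed a factor of about $1.36$.

**5. Technical arguments.**

5.1. *Entropy inequalities, and proof of (2.4).* The standard inequalities used below can be found in Boucheron, Lugosi and Massart (2013). If $F,F_1,\ldots,F_n$ are $L$-Lipschitz functions of a standard normal vector, then $\operatorname{var}F\le L^2$, $\log Ee^{\lambda(F-EF)}\le\lambda^2L^2/2$, and

$$(5.1)\qquad E\max_k F_k\le\max_kEF_k+L(2\log n)^{1/2}.$$

Let $P$ be the joint law of a discrete label $\omega$ and a vector $G$. Let $Q$ be a law under which $G$ is standard normal and independent of $\omega$, and suppose that the relative entropy satisfies $\mathrm{KL}(P\|Q)\le\Delta$. The variational inequality $\lambda E_PF\le\Delta+\log E_Qe^{\lambda F}$ has two consequences. If $F(\omega,\cdot)$ is $L$-Lipschitz with Gaussian mean $\bar F(\omega)$, then

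$$(5.2)\qquad |E_P\{F(\omega,G)-\bar F(\omega)\}|\le L(2\Delta)^{1/2}.$$

If $\Pi_\omega$ is an orthogonal projection of rank at most $t$, then

$$(5.3)\qquad |E_P(\|\Pi_\omega G\|^2-\operatorname{rank}\Pi_\omega)|\le4\{(t\Delta)^{1/2}+\Delta\}.$$

For (5.3) we use the bound $\log E\exp\{\lambda(\chi^2_k-k)\}\le2k\lambda^2$, valid for $|\lambda|\le1/4$. In both statements, functions may be set to zero at labels that do not occur under $P$.

Now let $\omega=(j,\mathcal M,\pm)$ be the admissible pair and sign at which $T(X)$ is achieved, with ties broken in a fixed order. Define

$$Y=\pm B\,\ell_{j,\mathcal M},\qquad G=D^{-1/2}(Z-Y).$$

The vector $Y$ is a function of $\omega$. Since $d-B^2=dD$ and $E\langle Z,Y\rangle=B\mu$, where $\mu=\mu(X)$, we have $E\|G\|^2=d+2B(B-\mu)/D$. On its support, the joint density of $(\omega,G)$ is $D^{d/2}$ times the standard normal density at $Y+D^{1/2}G$. Hence, if the label has mass function $q$ under $Q$,

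$$(5.4)\qquad \begin{aligned}\mathrm{KL}(P\|Q)&=E\{\tfrac d2\log D-\tfrac12\|Z\|^2+\tfrac12\|G\|^2-\log q(\omega)\}\\&=B(B-\mu)/D-E\log\{2\nu q(\omega)\}.\end{aligned}$$

Taking $q$ uniform on the at most $2\nu$ labels, and using $\mathrm{KL}\ge0$, gives (2.4).

5.2. *Proof of Theorem 3.1.* By (2.2) and (2.4), it suffices to show that $\sup_XE\,T(X)^2\ge\{1-o(1)\}B^2$. We repeatedly use the fact that an increasing concave function vanishing at zero preserves asymptotic equivalence of its arguments, uniformly over such functions.

Put

$$n=\lfloor p/s\rfloor,\qquad h=\min\{s,\lceil d/(\log n)^{1/2}\rceil\},\qquad m=d-h+1.$$

Then $n\to\infty$ and $m\sim d$. Since $(p/s)^s\le\nu\le s(ep/s)^s$, we have $\log(2\nu)\sim s\log n$. Along any subsequence on which $h<s$, both $h\log n/m$ and $\log(2\nu)/d$ diverge. In all cases, therefore,

$$(5.5)\qquad B^2\sim m(1-n^{-2h/m}).$$

Let $\xi$ be the largest first coordinate among $n$ independent uniform unit vectors in $\mathbb R^m$. Define

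$$\rho_0=(1-n^{-2/m})^{1/2},\qquad\rho=E\xi,\qquad\tau=E(1-\xi^2)^{1/2}.$$

We claim that

$$(5.6)\qquad \rho\sim\rho_0,\qquad 1-\tau^2\sim\rho_0^2.$$

A single coordinate $\zeta$ has density $b_m(1-y^2)^{(m-3)/2}$, where $b_m\sim(m/2\pi)^{1/2}$. The substitution $1-y^2=(1-x^2)(1-w^2)$ shows that $P(|\zeta|>x)\le(1-x^2)^{(m-1)/2}$. Thus $-\frac12(m-1)\log(1-\zeta^2)$ is stochastically smaller than a standard exponential variable, and Jensen's inequality gives

$$E\xi^2\le1-\exp\{-2(1+\log n)/(m-1)\}\sim\rho_0^2.$$

For fixed $0<\eta<1/2$, integrate the density over $[(1-2\eta)\rho_0,(1-\eta)\rho_0]$ and use $1-ax\ge(1-x)^a$ for $a,x\in[0,1]$. Since $m\rho_0^2\to\infty$,

$$nP\{\zeta>(1-2\eta)\rho_0\}\ge b_m\eta\rho_0\,n^{1-(1-\eta)^2}\to\infty.$$

Hence $P\{\xi>(1-2\eta)\rho_0\}\to1$. Together with the second-moment bound, this shows that $\xi/\rho_0\to1$ in $L^2$. Finally, $1-\tau^2=E\xi^2+\operatorname{var}\{(1-\xi^2)^{1/2}\}$, and the variance is at most $E|\xi^2-\rho_0^2|=o(\rho_0^2)$. This proves (5.6).

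Next we construct the design. Let $a_1,\ldots,a_{h-1}$ be the standard basis of $\mathbb R^{h-1}$, and put $a_h=-\sum_{k<h}a_k$. Let $w_{ki}$, for $k\le h$ and $i\le n$, be independent uniform unit vectors in $\mathbb R^m$, and put $c_k=\rho\tau^{k-1}$. Take $hn\le p$ of the columns to be

$$x_{ki}=(a_k,\varepsilon c_kw_{ki})\in\mathbb R^{h-1}\times\mathbb R^m,$$

and choose the others arbitrarily.

Select one column $x_{ki_k}$ from each group. The selected columns sum to $(0,\varepsilon y)$, where $y=\sum_kc_kw_{ki_k}$, and they are linearly independent if $y\ne0$. As $\varepsilon\downarrow0$, the span of the first $h-1$ of them converges to $\mathbb R^{h-1}\times\{0\}$. The contrast for the last one therefore converges to $(0,y/\|y\|)$. Let $u_0$ be the direction of the last $m$ coordinates of $Z$. Fatou's lemma, and averaging over the $w_{ki}$, give

$$(5.7)\qquad \sup_XE\,T(X)^2\ge m\,E\max_{i_1,\ldots,i_h}\frac{\langle u_0,y\rangle^2}{\|y\|^2},$$

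where $0/0=0$.

It remains to align the terms. Given $u_{k-1}$, let $w_k$ be the vector $w_{ki}$ having the largest inner product $\xi_k$ with $u_{k-1}$, and put

$$u_k=(u_{k-1}-\xi_kw_k)/(1-\xi_k^2)^{1/2}.$$

Then $u_k$ is a unit vector orthogonal to $w_k$. Conditional on the earlier steps, symmetry about the axis $u_{k-1}$ shows that $w_k$ has mean $\rho u_{k-1}$ and $u_k$ has mean $\tau u_{k-1}$. Consequently $E\langle u_0,w_k\rangle=c_k$ and, for $j<k$,

$$E\langle w_j,w_k\rangle=\rho\tau^{k-1-j}E\langle w_j,u_j\rangle=0.$$

So $y=\sum_kc_kw_k$ satisfies $E\langle u_0,y\rangle=E\|y\|^2=\sum_kc_k^2$. By the Cauchy–Schwarz inequality, the expectation on the right of (5.7) is at least

$$\sum_{k=1}^hc_k^2=\frac{\rho^2}{1-\tau^2}(1-\tau^{2h})\sim1-(1-\rho_0^2)^h=1-n^{-2h/m},$$

where we have used (5.6). The theorem follows from (5.5) and (5.7).

5.3. *Proof of Theorem 3.2.* Suppose that the theorem is false. By (2.2) and (2.4), there is a sequence of designs with $p\to\infty$, $\sigma p\le s\le d\le p$ and $\mu/B\to1$. We derive a contradiction in five steps.

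*Step 1: The noise is an aligned vector plus nearly independent Gaussian noise.* Put $\theta=\min(s/p,1/2)$. Standard binomial estimates give $\log(2\nu)=pH(\theta)+O(\log p)$. Thus $\theta$ is bounded away from 0, and $D$ is bounded away from 0 and 1.

Let $\omega$, $Y$ and $G$ be as in Section 5.1, and let $m_i$ be the indicator of $i\in\mathcal M$. Under $Q$, let $j$ and the sign be uniform and the $m_i$ be Bernoulli$(\theta)$, all independent. Every admissible label has $q(\omega)\ge(2p)^{-1}e^{-pH(\theta)}$. By (5.4),

$$(5.8)\qquad \Delta\equiv1+\mathrm{KL}(P\|Q)=o(p).$$

Hoeffding's lemma and the variational inequality give, for each nonrandom set $\mathcal J$,

$$(5.9)\qquad \big|E|\mathcal M\cap\mathcal J|-\theta|\mathcal J|\big|\le(|\mathcal J|\Delta/2)^{1/2}.$$

*Step 2: Residuals cannot be spread out.* Put $C_U=\sum_{i=1}^pv_i(U)v_i(U)^{\mathrm T}$, a matrix with trace at most $p$. Let $\beta_A(U)$ be the sum of its eigenvalues that do not exceed $A$. We shall prove that, for each fixed $A\ge1$ and each sequence $r=o(p)$,

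$$(5.10)\qquad \sup_{\dim U\le r}\beta_A(U)=o(p).$$

If not, then along a subsequence there are subspaces $U$ of dimension at most $r$ with $\beta_A(U)\ge2\varepsilon p$, for some fixed $\varepsilon>0$. Let $N(a)$ count the eigenvalues of $C_U$ that exceed $a$. Then

$$\sum_{k\ge0}2^kA\,N(2^kA)\le2\operatorname{tr}C_U\le2p.$$

Choose integers $L\to\infty$ so slowly that $2^L(r+\Delta)=o(p)$. For some $a=2^kA$ with $0\le k<L$, we have $aN(a)\le2p/L$. Let $V$ be spanned by the eigenvectors whose eigenvalues exceed $a$, and put $U'=U\oplus V$.

The vectors $(I-P_V)v_i(U)$ have length at most 1, and their squared lengths sum to at least $2\varepsilon p$. So the set $\mathcal J$ of indices for which the squared length is at least $\varepsilon$ has at least $\varepsilon p$ elements. Writing $v_i=v_i(U')$, we have

$$\sum_{i\in\mathcal J}v_iv_i^{\mathrm T}\preceq(a/\varepsilon)I.$$

Let "ave" denote the average over $i\in\mathcal J$. It follows that, if each $f_i$ is 1-Lipschitz, then $z\mapsto\operatorname{ave}f_i(\langle z,v_i\rangle)$ has Lipschitz constant at most $\kappa=\{a/(\varepsilon|\mathcal J|)\}^{1/2}$. By the choice of $a$,

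$$(5.11)\qquad \kappa^2(\dim U'+\Delta)\to0.$$

In particular, since $Y=Z-D^{1/2}G$, (5.2) shows that for large $p$,

$$(5.12)\qquad E\operatorname{ave}|\langle Y,v_i\rangle|\le3.$$

We now locate the atom. For $y\in U'$ and $i\in\mathcal J$, put $a_i(y)=-\langle y,x_i\rangle/\|(I-P_{U'})x_i\|$. By (2.1),

$$(5.13)\qquad \langle Y,v_i\rangle=a_i(P_{U'}Y)\qquad\text{for }i\in\mathcal M\cap\mathcal J.$$

The vectors $(a_i(y))_{i\in\mathcal J}$ form a linear space of dimension at most $\dim U'$. Truncate their coordinates to $[-R,R]$. The truncated vectors can be covered, in the metric $\operatorname{ave}|a_i-b_i|$, by at most $\exp\{C(1+\dim U')\}$ balls of radius $\eta$, where $C$ depends only on $R/\eta$. This is the uniform covering bound for VC-subgraph classes [van der Vaart and Wellner (1996), Theorem 2.6.7 and Lemmas 2.6.15 and 2.6.18]. It does not depend on the conditioning of the design.

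Let $\mathcal N$ be the nonrandom set of centers. Let $a_i^*$ be the truncation of $a_i(P_{U'}Y)$, and choose $\hat a\in\mathcal N$, as a function of $\omega$, so that $\operatorname{ave}|a_i^*-\hat a_i|\le\eta$.

To detect the atom through the noise, define

$$g(x)=\frac1\lambda\int_{-\lambda}^{\lambda}\Big(1-\frac{|u|}\lambda\Big)\cos(ux)\,du=\Big\{\frac{\sin(\lambda x/2)}{\lambda x/2}\Big\}^2,$$

$$f(x)=\frac1\lambda\int_{-\lambda}^{\lambda}\Big(1-\frac{|u|}\lambda\Big)e^{Du^2/2}\cos(ux)\,du.$$

Then $g\ge0$, $g(0)=1$, $\int g=2\pi/\lambda$, $|g'|\le\lambda$ and $|f'|\le\lambda e^{\lambda^2/2}$. If $\zeta$ is standard normal, then for every real $b$ we have $Ef(b+D^{1/2}\zeta)=g(b)$, and hence

$$Ef(\zeta-b)=Eg\{(1-D)^{1/2}\zeta-b\}\le\lambda^{-1}\{2\pi/(1-D)\}^{1/2}.$$

Fix $\lambda$ so that the last quantity is at most $\theta/4$ for all large $p$. Then fix $R$ and $\eta$ so that $3/R+\lambda\eta\le\theta/2$ for all large $p$.

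Put $\Gamma=\operatorname{ave}f(\langle Z,v_i\rangle-\hat a_i)$. Bounding $\Gamma$ by a maximum over $\mathcal N$, and using (5.1) and (5.11), we get

$$(5.14)\qquad E\Gamma\le\theta/4+o(1).$$

On the other hand, $Z=Y+D^{1/2}G$, and so (5.2) and (5.11) give

$$E\Gamma=E\operatorname{ave}g(\langle Y,v_i\rangle-\hat a_i)+o(1).$$

For each $i\in\mathcal J$,

$$g(\langle Y,v_i\rangle-\hat a_i)\ge m_i-R^{-1}|\langle Y,v_i\rangle|-\lambda|a_i^*-\hat a_i|.$$

Indeed, the right side is nonpositive unless $m_i=1$ and $|\langle Y,v_i\rangle|<R$, and in that case $\langle Y,v_i\rangle=a_i^*$ by (5.13). Now (5.9) and (5.12) imply that $E\Gamma\ge\theta/2-o(1)$. This contradicts (5.14) and proves (5.10).

*Step 3: Residuals change direction as columns are added.* Let $u,u_1,u_2,\ldots$ be independent and uniform on $\{1,\ldots,p\}$, and independent of $Z$. Put $U_n=\operatorname{span}(x_{u_1},\ldots,x_{u_n})$. We claim that for each sequence $n=o(p)$ there is a sequence $n'=o(p)$, with $n'>n$, such that

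$$(5.15)\qquad \sup_{k\ge n'}E\langle v_u(U_n),v_u(U_k)\rangle^2\to0.$$

By (5.10) and a diagonal argument, there are $A_p\to\infty$ and $\varepsilon_p\to0$ such that $\beta_{A_p}(U)\le\varepsilon_pp$ whenever $\dim U\le n$. Condition on $u_1,\ldots,u_n$. Let $V$ be spanned by the eigenvectors of $C_{U_n}$ whose eigenvalues exceed $A_p$, so that $\dim V\le p/A_p$. The vectors $y_k=v_{u_{n+k}}(U_n)$ are conditionally independent and identically distributed, and $E\|(I-P_V)y_k\|^2\le\varepsilon_p$.

Let $z_1,z_2,\ldots$ be their Gram–Schmidt orthonormalization, with $z_k=0$ if $y_k$ lies in the span of its predecessors. The distance from $y_k$ to that span is

$$\langle y_k,z_k\rangle\le\|P_Vz_k\|+\|(I-P_V)y_k\|.$$

Its conditional mean square, $\delta_k$ say, is nonincreasing in $k$. Since $\sum_k\|P_Vz_k\|^2\le\dim V$,

$$h\delta_h\le\sum_{k\le h}\delta_k\le2p/A_p+2h\varepsilon_p.$$

Take $h=\lceil p/A_p^{1/2}\rceil$ and $n'=n+h$. Then $\delta_h\le2A_p^{-1/2}+2\varepsilon_p$. For $k\ge n'$, the vector $v_u(U_k)$ is orthogonal to $y_1,\ldots,y_{h-1}$. So its inner product with $v_u(U_n)$ is bounded in absolute value by the distance from $v_u(U_n)$ to their span, which has conditional mean square $\delta_h$. This proves (5.15).

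*Step 4: A random span lies nearly within a fixed small subspace.* Put $t=\lceil(p\Delta)^{1/2}\rceil$, so that $\Delta=o(t)$ and $t=o(p)$. We claim that for each fixed integer $L\ge1$ there are nonrandom subspaces $V$ such that

$$(5.16)\qquad \dim V=o(p),\qquad E\operatorname{tr}\{P_{U_t}(I-P_V)\}\le\{4/L+o(1)\}\,t.$$

Let $n_1=t$ and $n_{k+1}=n_k'$, in the notation of Step 3, and define

$$F=\frac1L\sum_{k=1}^LP_{U_{n_k+1}}.$$

For $i\le t$, let $F_i$ be the same matrix with the entry $u_i$ omitted from each list of indices. Then $F-F_i=L^{-1}\sum_kw_kw_k^{\mathrm T}$, where $(w_1,\ldots,w_L)$ is distributed as $(v_u(U_{n_1}),\ldots,v_u(U_{n_L}))$. By (5.15), the Frobenius norm satisfies

$$E\|F-F_i\|_{\mathrm F}^2=L^{-2}\sum_{k,l}E\langle w_k,w_l\rangle^2\le1/L+o(1).$$

Let $\bar F$ be the conditional mean of $F$ given $u_{t+1},u_{t+2},\ldots$. The Efron–Stein inequality states that the variance of a function of independent variables is at most the sum, over $i$, of its mean squared distance from any function not involving the $i$th variable. Applied conditionally and entry by entry, it gives

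$$E\|F-\bar F\|_{\mathrm F}^2\le\{1/L+o(1)\}\,t.$$

Fix values of $u_{t+1},u_{t+2},\ldots$ for which this bound holds conditionally. Then $\bar F$ is nonrandom and nonnegative definite, with trace at most $n_L+1=o(p)$. Let $V$ be spanned by its eigenvectors whose eigenvalues exceed $1/2$, so that $\dim V=o(p)$. Since $FP_{U_t}=P_{U_t}$,

$$\tfrac14\operatorname{tr}\{P_{U_t}(I-P_V)\}\le\|(I-\bar F)P_{U_t}\|_{\mathrm F}^2=\|(F-\bar F)P_{U_t}\|_{\mathrm F}^2\le\|F-\bar F\|_{\mathrm F}^2.$$

This proves (5.16).

*Step 5: Two incompatible values for the variance.* Fix a small $\delta>0$ and an integer $L\ge5\delta^{-3}$, and let $V$ be as in (5.16). Put $\mathcal T=\{u_1,\ldots,u_t\}$ and $\mathcal S=\mathcal M\cap\mathcal T$. Each index belongs to $\mathcal T$ with probability $1-(1-1/p)^t$, which is at most $t/p$ and is asymptotic to $t/p$. By (5.9), $E|\mathcal S|=\{\theta+o(1)\}t$.

For any set $\mathcal S$, compress $I-P_V$ to the span of the columns indexed by $\mathcal S$. Let $\Pi_{\mathcal S}$ project onto the part of that span on which the compression has eigenvalues at most $\delta^2$. Then

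$$(5.17)\qquad \Pi_{\mathcal S}(I-P_V)\Pi_{\mathcal S}\preceq\delta^2\Pi_{\mathcal S}.$$

The columns indexed by $\mathcal M\cap\mathcal T$ are linearly independent and lie in $U_t$. Hence $\operatorname{rank}\Pi_{\mathcal S}\ge|\mathcal S|-\delta^{-2}\operatorname{tr}\{P_{U_t}(I-P_V)\}$, and for large $p$,

$$(5.18)\qquad \bar r\equiv E\operatorname{rank}\Pi_{\mathcal S}\ge(\theta-\delta)t.$$

By (2.1), $\Pi_{\mathcal S}Y=0$. Applying (5.3) conditionally on $\mathcal T$, and recalling that $\Delta=o(t)$, we find that

$$(5.19)\qquad E\|\Pi_{\mathcal S}Z\|^2=D\,E\|\Pi_{\mathcal S}G\|^2=D\bar r+o(t).$$

Now let $Z'$ be a standard normal vector independent of everything else, and define

$$\widetilde Z=(1-\delta^2)^{1/2}P_VZ+\delta P_VZ'+(I-P_V)Z'.$$

This vector is standard normal, and its mutual information with $Z$ is $\dim V\,\log(1/\delta)$. For a nonrandom set $\mathcal A$, let $\Delta_{\mathcal A}$ be the relative entropy of the law of $((m_i)_{i\in\mathcal A},\widetilde Z)$ with respect to the product of Bernoulli$(\theta)$ laws and the standard normal law. Since $\mathcal M$ is a function of $Z$, the data-processing inequality and (5.8) give

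$$\Delta_{\{1,\ldots,p\}}\le\Delta+\dim V\,\log(1/\delta)=o(p).$$

Let $\gamma_i$ be the mean relative entropy, with respect to Bernoulli$(\theta)$, of the law of $m_i$ given $\widetilde Z,m_1,\ldots,m_{i-1}$. By the chain rule, $\sum_i\gamma_i=\Delta_{\{1,\ldots,p\}}$. By the chain rule and convexity, as in Shearer's inequality, $\Delta_{\mathcal A}\le\sum_{i\in\mathcal A}\gamma_i$. Therefore $E\Delta_{\mathcal T}\le(t/p)\,o(p)=o(t)$. Given $\mathcal T$, the projection $\Pi_{\mathcal S}$ is a function of $(m_i)_{i\in\mathcal T}$. So (5.3) and Jensen's inequality yield

$$(5.20)\qquad E\|\Pi_{\mathcal S}\widetilde Z\|^2=\bar r+o(t).$$

Finally, the covariance matrix of $Z-\widetilde Z$ is at most $2\delta^2I+2(I-P_V)$. Condition on $\mathcal T$, and let $\mathcal A$ be a fixed subset of $\mathcal T$. By (5.17), $\|\Pi_{\mathcal A}(Z-\widetilde Z)\|$ is a $2\delta$-Lipschitz function of $(Z,Z')$, with mean at most $2\delta t^{1/2}$. There are at most $2^t$ such subsets. Applying (5.1) and the variance bound to the maximum over them, we obtain

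$$(5.21)\qquad \{E\|\Pi_{\mathcal S}(Z-\widetilde Z)\|^2\}^{1/2}\le2\delta\{t^{1/2}+(2t\log2)^{1/2}+1\}\le7\delta t^{1/2}.$$

Results (5.18)–(5.21) and the triangle inequality imply that

$$(1-D^{1/2})(\theta-\delta)^{1/2}\le7\delta+o(1).$$

Since $1-D$ and $\theta$ are bounded away from zero, this is false for sufficiently small $\delta$. The proof of Theorem 3.2 is complete.

5.4. *Proof of Theorem 3.3.* Put $k=\min(s-1,\lfloor p/2\rfloor)$, so that $k/p\to\theta$. Let $\mathcal A$ be a $k$-element subset of $\{1,\ldots,p-1\}$ that contains 1, and take $\mathcal M=(\mathcal A\setminus\{1\})\cup\{p\}$. The pair $(1,\mathcal M)$ is admissible, and its model space is spanned by $x_p$ and the $e_i$ with $i\in\mathcal A$.

The vector $\sum_{i\in\mathcal A}e_i-(k/p)x_p$ lies in that space. It is orthogonal to every $x_i$ with $i\in\mathcal M$, and it has positive inner product with $x_1$. Therefore

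$$\langle Z,\ell_{1,\mathcal M}\rangle=\frac{\sum_{i\in\mathcal A}Z_i-(k/p)\sum_{i=1}^pZ_i}{\{k(1-k/p)\}^{1/2}}.$$

Choose $\mathcal A$ to consist of 1 and the indices of the $k-1$ largest among $Z_2,\ldots,Z_{p-1}$. By the law of large numbers, $p^{-1}$ times the numerator converges in probability to

$$\int_{\Phi^{-1}(1-\theta)}^\infty z\phi(z)\,dz=\phi\{\Phi^{-1}(\theta)\}.$$

The denominator is asymptotic to $\{p\theta(1-\theta)\}^{1/2}$. Since $T(X)$ is at least this statistic, (3.3) follows.
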